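# The Complete Heavy-Particle Correction to the $\rho$ Parameter of the Littlest Higgs Model at One Loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one-loop oblique correction to the $\rho$ parameter from all the heavy states of the Littlest Higgs model at order $v^2/f^2$. The result is in closed form for arbitrary gauge, scalar and top-sector couplings. It includes the finite terms, the triplet tadpole and the derivative interactions of the sigma model. The scalar term that had suggested an upper bound on $f$ cancels. The curvature of the coset gives a logarithmically enhanced triplet contribution that survives at zero triplet VEV. In the model with T parity, this contribution reverses the sign of the known bosonic logarithm.

## I. Introduction

The Standard Model (SM) does not explain why the Higgs boson is light. In little Higgs models it is a pseudo-Goldstone boson, and new particles at a scale $f$ cancel the one-loop quadratic divergence of its mass. The Littlest Higgs (LLH) model [1] does this with heavy gauge bosons, a top partner and a complex scalar triplet. It has no custodial symmetry, so the $\rho$ parameter constrains it strongly at tree level [2, 3].

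Chen and Dawson [4] computed the logarithmically enhanced fermion and scalar loops. They found a scalar term of order $(v'/v)^2M_\Phi^2/(16\pi^2v^2)$, where $v'$ is the triplet VEV. This term does not fall with $f$. They inferred an upper bound on $f$ and called for a full one-loop calculation.

Parts of the problem have since been treated. Decoupling in renormalizable triplet models was studied in Refs. [5, 6]. A single scalar or vector triplet has been matched onto the dimension-six effective theory at one loop [7]. In the LLH model with T parity, Hubisz, Meade, Noble and Perelstein [8] obtained the top-partner loop and the logarithm due to the heavy $W$, and estimated the triplet loops to be negligible. Divergences of the sigma model were analyzed in Refs. [9, 10]. We know of no complete calculation in the LLH model.

Here we obtain the full one-loop coefficient of the dimension-six operator that determines the oblique $\rho$ parameter, neglecting only the light-fermion Yukawa couplings. We add the logarithms from light-particle loops, and also their finite parts when the SM gauge couplings are switched off. Section II describes the model. Section III gives the procedure, the result and its checks, and Section IV gives numerical estimates. The derivation is in the appendices.

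## II. Basics of the Model

Our conventions are those of Refs. [4, 11]. The $SU(5)/SO(5)$ field $\Sigma$ is symmetric and unitary, with kinetic term $\frac{f^2}{8}{\rm Tr}\,D_\mu\Sigma(D^\mu\Sigma)^\dagger$. The generators $Q_1^a=\sigma^a/2$ act on the indices $1,2$, and $Q_2^a=-\sigma^{a*}/2$ on the indices $4,5$. We define

$$
t^a=2(Q_1^a+Q_2^a),\qquad j^a=2(Q_1^a-Q_2^a),\qquad W=t^1,
$$
$$
Z=2Y={\rm diag}(1,1,0,-1,-1),\qquad E={\rm diag}(0,0,1,0,0)-\tfrac15 .
$$

The gauge mixing angles enter through $\xi=c^2-s^2$ and $\xi'=c'^2-s'^2$. Before electroweak breaking, $W_L^a$, $B_L$, $W_H^a$ and $A_H$ couple respectively to

$$
\frac g2t^a,\qquad \frac{g'}2Z,\qquad \frac{M_{W_H}}{2f}(j^a+\xi t^a),\qquad \frac{\sqrt5M_{A_H}}{2f}X,\qquad X\equiv\xi'Z-E. \tag{1}
$$

The masses are $M_{W_H}=gf/(2sc)$ and $M_{A_H}=g'f/(2\sqrt5s'c')$.

The top partner $T$ has $M_T^2=(\lambda_1^2+\lambda_2^2)f^2$, and we write $x=x_L=\lambda_1^2/(\lambda_1^2+\lambda_2^2)$. We denote by $X_T$ the average of the $X$ charges of $T_L$ and $T_R$.

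The potential is

$$
V=\frac{f^4}{4}\Big[\kappa_1\!\sum_{i,j\le2}|\Sigma_{ij}|^2+\kappa_2\!\sum_{i,j\ge4}|\Sigma_{ij}|^2+\kappa_3|\Sigma_{33}|^2+\kappa_4|\Sigma_{44}\Sigma_{55}-\Sigma_{45}^2|^2\Big]. \tag{2}
$$

By unitarity, the first three terms exhaust the gauge invariants bilinear in $\Sigma$ and $\Sigma^*$. The quadratically divergent top loop contributes with opposite signs to $\kappa_2$ and $\kappa_4$.

The vacuum can be found exactly. Take $\Sigma_{14}=\Sigma_{41}=1$, and on the neutral indices $(2,3,5)$ take

$$
\Sigma=1-2nn^T,\qquad n=(n_1,\theta,-n_2),\qquad |n|=1,\qquad \delta\equiv n_1^2-n_2^2 .
$$

Then $\sigma_1\equiv\Sigma_{22}=\theta^2-\delta$, $\sigma_2\equiv\Sigma_{55}=\theta^2+\delta$ and $\sigma_3\equiv\Sigma_{33}=1-2\theta^2$. These sum to one, so $V$ is stationary at $\kappa_1\sigma_1=\kappa_2\sigma_2=\kappa_3\sigma_3$. Hence

$$
\delta=r\theta^2,\qquad r=\frac{\kappa_1-\kappa_2}{\kappa_1+\kappa_2},\qquad M_\Phi^2=(\kappa_1+\kappa_2)f^2 .
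$$

We put $q=1-r^2$. At leading order $v^2=2f^2\theta^2$, $r=4v'f/v^2$ and $m_h^2=2\lambda v^2=qM_\Phi^2\theta^2$.

## III. The Renormalization and Matching Procedure

We fix $\kappa_3$ from the measured $v$. All other parameters are $\overline{\rm MS}$ quantities at a scale $\mu$, in the spirit of Ref. [5].

In the operator basis of Ref. [12], the zero-momentum $W$ and $Z$ self-energies are split only by $C_{HD}|H^\dagger D_\mu H|^2$. The oblique correction is

$$
\Delta\rho=-\tfrac12v^2C_{HD}(\mu)\equiv\frac{v^2}{f^2}\,\varrho(\mu).
$$

At one loop this coefficient comes from the hard part of the loop integrals, obtained by expanding the integrands in light masses and external momenta [13]. In $d=4-2\epsilon$ dimensions, the hard part of an on-shell amplitude is the only part carrying a factor $f^{-2\epsilon}$. It is therefore gauge independent by itself.

Let a constant gauge field $A_\mu$ along a generator $\mathcal T$ change the Euclidean effective Lagrangian by $\frac12\Pi_{\mathcal{TT}}A^2$. Exchange of $W_H$ gives a product of $SU(2)$ currents, which is custodially symmetric. Eliminating $A_H$ gives

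$$
\Delta\rho=\frac{\Pi_{WW}-\Pi_{ZZ}}{\Pi_{ZZ}}+\frac{(\xi'\Pi_{ZZ}-\Pi_{ZE})^2}{\Pi_{ZZ}\Pi_{EE}}, \tag{3}
$$

where $\Pi_{ZZ}=v^2$ at leading order in $\theta$. To the accuracy needed, the tree-level values are

$$
\Pi_{WW}=f^2(2\theta^2+\delta^2),\quad \Pi_{ZZ}=2f^2(\theta^2+\delta^2),\quad \Pi_{ZE}=2f^2\theta^2\delta,\quad \Pi_{EE}=\tfrac45f^2 .
$$

A superscript $(1)$ denotes the coefficient of $1/16\pi^2$. We write the leading hard terms as

$$
\Pi^{(1)}_{WW}-\Pi^{(1)}_{ZZ}=\mathcal D\theta^4,\quad \Pi^{(1)}_{ZZ}=\mathcal K\theta^2,\quad \Pi^{(1)}_{ZE}=\mathcal N\theta^2,\quad \Pi^{(1)}_{EE}=\mathcal E,\quad \partial_\delta V^{(1)}=U\theta^2 .
$$

The $\kappa_3$ term does not depend on $\delta$, so retuning it does not move $r$. The tadpole shifts $r$ by $-2U/(16\pi^2f^2M_\Phi^2)$.

Redundant operators must also be removed. The Higgs and $SU(2)$ equations of motion do not generate $C_{HD}$. Hypercharge exchange does, and we call this contribution $R_Y$. Expanding Eq. (3) now gives

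$$
\boxed{\ \varrho(\mu)=\frac{5\xi'^2-r^2}{4}+\frac{R+R_{\rm UV}}{64\pi^2f^2}\ } \tag{4}
$$

$$
R=\mathcal D+r^2\mathcal K-5\xi'\mathcal N-\tfrac{25}{4}\xi'^2\mathcal E+\frac{4rU}{M_\Phi^2}+R_Y . \tag{5}
$$

Here $R_{\rm UV}$ stands for the local counterterms that the nonrenormalizable theory requires [8, 9]. It depends on the UV completion and contains no logarithms of the heavy masses.

To state the result, let $L_i=\ln(\mu^2/M_i^2)$, where the labels $W$ and $A$ refer to $W_H$ and $A_H$. Define

$$
b_i=3L_i+\tfrac52,\qquad b_{ij}=3\,\frac{M_i^2L_i-M_j^2L_j}{M_i^2-M_j^2}+\tfrac52,
$$
$$
J=\frac{\ln(M_{W_H}^2/M_{A_H}^2)}{M_{W_H}^2-M_{A_H}^2},\qquad I=\frac{M_{W_H}^2+M_{A_H}^2-2M_{W_H}^2M_{A_H}^2J}{(M_{W_H}^2-M_{A_H}^2)^2}.
$$

Appendix D shows that

$$
R=R_T+R_\Phi+R_W+R_A+R_{WA}+R_L+R_Y+\frac{4rU}{M_\Phi^2}, \tag{6}
$$

where

$$
\begin{aligned}
R_T={}&6xM_T^2\Big\{2x^3+\big[r^2x-2x^2(1-x)\big](2L_T+1)\\
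&\qquad-\xi'x\big[(6-8x)L_T+11-16x\big]-2\xi'^2(2L_T+1-x)\Big\},\\[3pt]
R_\Phi={}&M_\Phi^2\Big[\tfrac12(11+6r^2+r^4)L_\Phi+\tfrac16(20+44r^2+17r^4)-15r\xi'\big(L_\Phi+\tfrac32\big)\Big],\\[3pt]
R_W={}&-\tfrac14M_{W_H}^2\Big[(5+16r\xi-3r^2\xi^2-30\xi\xi')b_W+(1-r\xi)^2b_{W\Phi}\Big],\\[3pt]
R_A={}&-\tfrac54M_{A_H}^2\Big[(1+4r\xi'-r^2\xi'^2-8\xi'^2)b_A-(1-r\xi')^2b_{A\Phi}\Big]+\tfrac52q\xi'^2M_\Phi^2b_A,\\[3pt]
R_{WA}={}&\tfrac{15}4M_{W_H}^2M_{A_H}^2(1-\xi\xi')\big[(1+3\xi\xi')J+2(1-\xi\xi')I\big],\\[3pt]
R_L={}&\tfrac14g^2f^2\big[15\xi'^2(b_A+2)-r^2b_\Phi\big]+\tfrac14g'^2f^2\big[3\xi^2(b_W+2)+r^2b_\Phi\big],\\[3pt]
R_Y={}&-g'^2f^2\Big[(1+10\xi'^2)L_\Phi+\tfrac{r^2}{12}(6L_\Phi+19)+\tfrac{2x^2}{3}(2L_T+7)+\tfrac{40}{3}\xi'X_TL_T\\
&\qquad-\tfrac{\xi^2}{24}(6L_W-19)-\tfrac{5\xi'^2}{72}(6L_A-19)\Big]+g'^4f^4\Big[\frac1{10M_\Phi^2}+\frac{16}{45M_T^2}\Big],\\[3pt]
U={}&-12x(r+x)M_T^4(L_T+1)+\tfrac12(\xi+r-2r\xi^2)M_{W_H}^4(3L_W+1)\\
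&+\tfrac52\xi'(1-r\xi')M_{A_H}^4(3L_A+1)-2\kappa_4(1+r)f^2M_\Phi^2(L_\Phi+1).
\end{aligned}
$$

**Light loops.** The logarithms between $\mu$ and the weak scale are included by using $\varrho(M_Z)=\varrho(\mu)+\gamma\ln(\mu^2/M_Z^2)/64\pi^2$, where

$$
\begin{aligned}
\gamma={}&(r^2-5\xi'^2)\big(6\lambda+\tfrac94g^2\big)+6y_t^2\big[r^2+2x^2+\xi'(1+4x)\big]\\
&+g'^2\Big[-\tfrac53+\tfrac54r^2-\tfrac52\xi^2-\tfrac{25}{12}\xi'^2+\tfrac43x^2-\tfrac{10}3\xi'\sum_\psi Y_\psi X_\psi\Big].
\end{aligned} \tag{7}
$$

Here $m_t=y_tv/\sqrt2$, and the sum runs over the SM Weyl fermions.

Now take $g\to0$ with $\xi=-1$, switch off $g'$ at fixed $\xi'$ and $M_{A_H}$, and let the leptons be neutral under the heavy generators. The usual definitions of $\rho$ then coincide. With $v^{-2}=\sqrt2G_\mu$, the entire one-loop result through order $1/f^2$ is

$$
\begin{aligned}
1-\frac1\rho={}&\frac{3m_t^2}{16\pi^2v^2}+\frac{v^2}{f^2}\varrho(\mu)+\frac{(r^2-5\xi'^2)(m_h^2b_h+6m_t^2)}{64\pi^2f^2}\\
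&+\frac{3m_t^2}{16\pi^2f^2}\Big\{\big[r^2+2x^2+\xi'(1+4x)\big]L_t-x^2\Big\}.
\end{aligned} \tag{8}
$$

Away from this limit, the definition of $\rho$ through the leptonic mixing angle [4] also involves the $S$ parameter and lepton vertex operators. We do not compute those.

**Decoupling.** The ratio $R/f^2$ depends only on dimensionless couplings and on $\ln(\mu/f)$. At fixed couplings, the correction to the SM therefore vanishes at least as fast as $(v^2/f^2)\ln f$. The other dimension-six coefficients scale in the same way, so $\rho$ places no upper bound on $f$.

A term of the type found in Ref. [4] does occur in each self-energy. It equals $\frac32r^2\theta^2M_\Phi^2=12M_\Phi^2v'^2/v^2$. In $\Pi_{WW}$ it comes from three loops with weights $2,\frac12,\frac12$, and in $\Pi_{ZZ}$ from three loops with weights $1,1,1$ (Table II). It thus only renormalizes $v$. The analogous cancellation for a real triplet was noted in Ref. [5].

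**Checks.**

1. For $r=\xi=\xi'=-1$ and $x=1$, an $SU(3)$ symmetry is exact and the Higgs field lives on $CP^2$. Symmetry then forces $\Delta\rho=v^2/f_{\rm eff}^2$, with $f_{\rm eff}^2=f^2+\mathcal K/32\pi^2$. This requires $R=-2\mathcal K$ and $U=0$. Each sector satisfies these relations, including its finite terms.

2. The known anomalous dimension is [14]
$$
\begin{aligned}
16\pi^2\frac{dC_{HD}}{d\ln\mu}={}&\big(12\lambda+12y_t^2+\tfrac92g^2-\tfrac56g'^2\big)C_{HD}+\tfrac{20}3g'^2C_{H\Box}\\
&+24y_t^2\big(C^{(1)}_{Hq}-C_{Ht}\big)+\tfrac83g'^2\sum_\psi Y_\psi C_{H\psi}.
\end{aligned}
$$
At tree level $f^2(C_{H\Box}-\frac14C_{HD})=(r^2-2-3\xi^2)/8$ and $f^2C_{H\psi}=-\frac54\xi'X_\psi$, with an extra $x^2/2$ for the third quark doublet. Substitution gives $\gamma/f^2$, as it must.

3. For $r=\xi'=0$, the top terms reproduce $T$ in Eq. (3.28) of Ref. [8]. If also $\xi=0$, the logarithm in $R_W$ reproduces their Eq. (3.34).

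4. We repeated the case $V=0$, $r=\xi=\xi'=0$ in background Feynman gauge, where the eaten scalars are massive. The scalar bubble, curvature and gauge–scalar terms give $M_{W_H}^2[\frac34+\frac32(L_W+1)-6(L_W+1)]=-\frac32M_{W_H}^2b_W$, which equals $R_W$. The mixed terms again sum to $R_{WA}$.

## IV. Numerical Estimates

The loops matter most where the tree-level term vanishes. We therefore set $r=\xi'=0$, with the tadpole shift understood to be included in $r$. Then $M_\Phi^2=4\lambda f^2$. Neglecting $g'$, the bosonic correction is

$$
\Delta\rho_{\rm bos}=\frac{v^2}{16\pi^2f^2}\Big[\lambda\big(\tfrac{11}2L_\Phi+\tfrac{10}3\big)-\frac{M_{W_H}^2}{16f^2}(5b_W+b_{W\Phi})\Big]. \tag{9}
$$

The triplet logarithm comes entirely from the curvature of the coset, and is missed if the triplet is given only renormalizable couplings. The part of the constant due to the squared triplet mass splitting is only $1/3$.

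We take $v=246$ GeV, $m_h=125$ GeV, $m_t=173$ GeV and $g^2=0.42$, and set $R_{\rm UV}=0$ at $\mu=4\pi f$. The contributions to $\Delta\rho$, in units of $10^{-3}({\rm TeV}/f)^2$, are:

| Top partner, $x=\frac12$ | Triplet | $W_H$, $s=c$ | $W_H$, $s=0.2$ |
|---|---|---|---|
| $+1.0$ | $+1.7$ | $-1.2$ | $-5.7$ |

At $s=0.2$, a value favored in Ref. [4], the $W_H$ loop dominates.

The point $s=c$ is the bosonic sector of the model with T parity. There the coefficient of $\ln\mu^2$ in the bracket of Eq. (9) is

$$
\tfrac{11}2\lambda-\tfrac98g^2\simeq0.71-0.47>0 .
$$

Only the negative term was included in Ref. [8]. These numbers indicate sizes, since $R_{\rm UV}$ can change the non-logarithmic terms.

## V. Conclusion

Equations (4) and (6) give the complete one-loop heavy-particle contribution to the oblique $\rho$ parameter of the LLH model at order $v^2/f^2$. All heavy states decouple at fixed couplings. The triplet and $W_H$ loops can nevertheless exceed the top-partner loop, even at zero triplet VEV. Fits to the model with T parity should include the triplet term in Eq. (9). A global one-loop fit would also require the remaining dimension-six coefficients.

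## Appendix A: Mass Eigenstates and Couplings

For a generator $B$, let $B_\pm=\frac12(B\pm\Sigma B^T\Sigma^\dagger)$. We write fluctuations as $\Sigma\to e^{2i\pi/f}\Sigma$, with $\pi=\pi_+$ traceless and canonical norm $\|\pi\|^2={\rm Tr}\,\pi^\dagger\pi$. At tree level $\Pi_{BB'}=f^2{\rm Tr}B_+B'_+$.

Let $P_j$ project on the three blocks of Eq. (2), and let $\nu={\rm diag}(0,\kappa_1\sigma_1,\kappa_3\sigma_3,0,\kappa_2\sigma_2)$. The scalar mass form is

$$
V''(\pi,\pi)=2f^2\Big[\sum_{j=1}^3\kappa_j\|P_j\pi\Sigma P_j\|^2-{\rm Re\,Tr}(\nu\pi^2\Sigma)\Big]. \tag{A1}
$$

The $\kappa_4$ term only adds $\kappa_4f^2\sigma_2^2$ to the doubly charged mass squared.

Put $C=\sqrt{1-\theta^2}$, $t=\delta/C^2=\sin2\varphi$ and $S=\cos2\varphi$. Complete $n$ to an orthonormal frame with

$$
w=(n_2,0,n_1)/C,\qquad m=(-\theta n_1/C,\ C,\ \theta n_2/C).
$$

With $e_i$ the standard basis vectors, define for neutral vectors $y,y'$

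$$
\{y,y'\}=yy'^T+y'y^T,\qquad \mathcal H(y)=\frac{i(yn^T-ny^T)}{\sqrt2},\qquad \mathcal C_\pm(y)=ye_1^T\pm\Sigma y^*e_4^T+{\rm h.c.}
$$

Equation (A1) has seven massless modes $G$ and the massive modes of Table I. In the table $\zeta=1,i$, and

$$
u=\frac{-n+CSw-(r\theta/C)m}{\sqrt{2-q\theta^2}},\qquad \sin\chi=r\theta+\big(2r-\tfrac32r^3\big)\theta^3 .
$$

**Table I.** Scalar eigenstates up to normalization, with masses through order $\theta^2$.

| State | Matrix | Mass squared |
|---|---|---|
| $\Phi^{\pm\pm}$ | $\zeta e_1e_4^T+{\rm h.c.}$ | $M_\Phi^2$ |
| $\Phi^\pm$ | $\mathcal C_+(\zeta u)$ | $M_\Phi^2-m_h^2/2$ |
| $\Phi^P$ | $\theta S(-C^2nn^T+\sigma_3ww^T+\theta^2mm^T)-t\sigma_3\{w,m\}$ | $M_\Phi^2-m_h^2$ |
| $\Phi^0$ | $\mathcal H(w\cos\chi-m\sin\chi)$ | $M_\Phi^2-m_h^2$ |
| $h$ | $\mathcal H(m\cos\chi+w\sin\chi)$ | $m_h^2$ |

The $\Phi^P$ matrix has squared norm $N_P=\sum_j\sigma_j^2(1-\sigma_j)=2\theta^2[1-(2+q)\theta^2+3q\theta^4]$. From here on all states are normalized.

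Let $Q={\rm diag}(1,0,0,-1,0)$ and $z=CSw-tC\theta m$. Also let

$$
p=\frac{e_2-\Sigma e_5}{2}=\frac{\sin\varphi\,(Cn-w)-\theta\cos\varphi\,m}{\sqrt2},\qquad k=\frac{e_2+\Sigma e_5}{2}=\frac{\cos\varphi\,(Cn+w)-\theta\sin\varphi\,m}{\sqrt2}.
$$

The generators decompose as

$$
\begin{aligned}
Z_+&=t(C^2nn^T-ww^T+\theta^2mm^T)-S\theta\{m,w\},& Z_-&=Q+\{n,z\},\\
E_+&=\theta^2nn^T+C^2mm^T-\tfrac15,& E_-&=\theta C\{n,m\},\\
t^1_+&=\mathcal C_+(p),\qquad j^1_+=\mathcal C_+(k),& t^1_-&=\mathcal C_-(k),\qquad j^1_-=\mathcal C_-(p).
\end{aligned}
$$

For $a=2$ the arguments of $\mathcal C_\pm$ are multiplied by $i$. For $a=3$ we have $t^3_-=2Q-Z_-$ and $j^3_-=E_-$.

Matrix multiplication gives the following rules. In the first, $B$ is neutral and equals $B_+$ or $B_-$. In the second and third, $y,y'\perp n$ and $B=B_+$ is real and neutral.

$$
\|[B,\mathcal C_\pm(y)]\|^2=4|(B-B_{11})y|^2,
$$
$$
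[\{n,y'\},\mathcal H(y)]=\tfrac{i}{\sqrt2}\big(2\,y\!\cdot\!y'\,nn^T-\{y,y'\}\big),
$$
$$
\|[B,\{n,y\}]\|^2=2\|[B,\mathcal H(y)]\|^2=2|(B-n\!\cdot\!Bn)y|^2 .
$$

For two charged matrices and real $y$,

$$
\sum_\zeta\|[\mathcal C_-(\zeta y),\mathcal C_+(p)]\|^2=8\big[|y|^2|p|^2+(y\!\cdot\!p)^2+3(y\!\cdot\!\Sigma p)^2\big],
$$

of which $16(y\cdot\Sigma p)^2$ is doubly charged. Similarly, $\sum_\zeta\|[\Phi^\pm,\mathcal C_+(p)]\|^2=2|p|^2-2(u\cdot\Sigma p)^2$.

**Gauge–scalar–scalar couplings.** For eigenstates $\pi_a$ we need $\tau_{ab}={\rm Tr}\,\pi_a[\mathcal T_-,\pi_b]$. The rules give

$$
\begin{aligned}
\|[Z_-,\Phi^0]\|^2&=4-(4+3r^2)\theta^2-(7r^2-9r^4)\theta^4,\\
\|[Z_-,\Phi^P]\|^2&=4-(4+3r^2)\theta^2-(3-2r^2-3r^4)\theta^4,\\
\|[W_-,\Phi^0]\|^2&=2|k|^2-r^2\theta^2-3r^2q\theta^4,\\
\|[W_-,\Phi^P]\|^2&=2|k|^2-r^2\theta^2-(2-r^2-r^4)\theta^4 .
\end{aligned} \tag{A2}
$$

Sums over $G$ follow from completeness.

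- For $Z$, the $\Phi^\pm G$ entry is $2|\{n,z\}u|^2-2(u\cdot\{n,z\}u)^2$. The $\Phi^0G$ entry is the first line of Eq. (A2), minus the second, plus the $\Phi^Ph$ entry.
- For $W$, the $\Phi^{\pm\pm}G$ entry is $4|k|^2-4(u\cdot\Sigma k)^2$. The coupling of $\Phi^\pm$ to all neutral states is $2|k|^2+2(u\cdot\Sigma k)^2$. From it we subtract the last two lines of Eq. (A2), since those commutators lie along $\Phi^\pm$ to this order.

**Table II.** Heavy–light values of $\sum|\tau_{ab}|^2$.

| $\mathcal T$ | Pair | Value |
|---|---|---|
| $Z$ | $\Phi^\pm G$ | $r^2\theta^2+\frac12(1-3r^2-2r^4)\theta^4$ |
| $Z$ | $\Phi^0G$ | $r^2\theta^2+(3-5r^2)\theta^4$ |
| $Z$ | $\Phi^Ph$ | $r^2\theta^2+(4r^2-6r^4)\theta^4$ |
| $W$ | $\Phi^{\pm\pm}G$ | $2r^2\theta^2+(1-r^4)\theta^4$ |
| $W$ | $\Phi^\pm G$ and $\Phi^\pm h$ | $r^2\theta^2+\frac12(3+4r^2-7r^4)\theta^4$ |

The $\Phi^\pm h$ share of the last entry is $\frac12r^2\theta^2$ at leading order. Among the heavy states, $W$ connects $\Phi^\pm$ to $\Phi^{\pm\pm}$ with weight 4, and to the two neutral states with total weight 4.

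**Table III.** Curvature couplings $\sum\|[\mathcal T_+,\pi_a]\|^2$.

| $\mathcal T$ | $\Phi^{\pm\pm}$ | $\Phi^\pm$ | $\Phi^0$ | $\Phi^P$ |
|---|---|---|---|---|
| $W$ | $2\theta^2+r^2\theta^4$ | $\theta^2$ | $\frac12r^2\theta^4$ | $\frac12r^2\theta^4$ |
| $Z$ | $0$ | $\theta^2-\frac12q\theta^4$ | $\theta^2-2r^2\theta^4$ | $\theta^2-(3-r^2)\theta^4$ |

**Gauge–gauge–scalar couplings.** We need $\Gamma=\|[B_-,\mathcal T_+]\|^2$ and its parts $\Gamma^\Phi$ and $\Gamma^h$ along the triplet and along $h$. They follow from the same rules and the expansions

$$
\begin{aligned}
\sqrt2Z_+k&=r\theta^2(n-w)-\theta m,& \sqrt2Z_+p&=\theta^2w+\tfrac r2\theta^3m,\\
(Z_+-\delta)z&=-2r\theta^2w-\theta Cm,& (Z_+-\delta)m&=-\theta w-r\theta^2m,\\
\sqrt2\{n,z\}p&=\tfrac r2\theta^2(w-n),& \sqrt2E_-p&=-\theta^2n+\tfrac r2\theta^3m .
\end{aligned}
$$

**Table IV.** The first two rows are summed over $a$.

| $B$ | $\mathcal T$ | $\Gamma$ | $\Gamma^\Phi/\theta^4$ | $\Gamma^h/\theta^2$ |
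|---|---|---|---|---|
| $\alpha t^a+\beta j^a$ | $W$ | $6\alpha^2\theta^2+[(8r^2-2)\alpha^2-10r\alpha\beta+12\beta^2]\theta^4$ | $5(\beta-r\alpha)^2$ | $2\alpha^2$ |
| $\alpha t^a+\beta j^a$ | $Z$ | $6\alpha^2\theta^2+[(16r^2-2)\alpha^2-24r\alpha\beta+6\beta^2]\theta^4$ | $4(\beta-r\alpha)^2$ | $2\alpha^2$ |
| $\alpha Z+\beta E$ | $W$ | $2\alpha^2\theta^2+[4r^2\alpha^2+6r\alpha\beta+2\beta^2]\theta^4$ | $(\beta+r\alpha)^2$ | $0$ |
| $\alpha Z+\beta E$ | $Z$ | $2\alpha^2\theta^2+[(8r^2-2)\alpha^2+12r\alpha\beta+2\beta^2]\theta^4$ | $2(\beta+r\alpha)^2$ | $2\alpha^2$ |

## Appendix B: Loop Integrals

Let $G_i=1/(\ell^2+M_i^2)$, and let $\int$ denote $16\pi^2$ times the Euclidean loop integral. Poles are subtracted after multiplication by any $d$-dependent factor. From $\int G_i=-M_i^2(1/\epsilon+L_i+1)$, partial fractions give

$$
B_0\equiv\int G_iG_j=1+\frac{M_i^2L_i-M_j^2L_j}{M_i^2-M_j^2},\qquad 4\Big(1-\frac1d\Big)\int G_iG_j=b_{ij},
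$$
$$
f_1\equiv-2\Big(1-\frac2d\Big)\int\ell^2G_iG_j=\frac{M_i^4(L_i+\frac12)-M_j^4(L_j+\frac12)}{M_i^2-M_j^2}.
$$

The integrals $J_{ij}=\int G_iG_j/\ell^2$ and $I_{ij}=\int\ell^2G_i^2G_j^2$ have the forms given in Section III. We also use

$$
F_{ij}\equiv\frac1d\int\ell^2(G_i-G_j)^2=\tfrac14(M_i^2-M_j^2)^2I_{ij}.
$$

For nearly equal masses, $F_{ij}\simeq(M_i^2-M_j^2)^2/12M_i^2$. For a heavy mass $M_i$ and a light mass $m$, the hard parts are

$$
F\to\frac{M_i^2}{4}+\frac{m^2}{2}\Big(L_i+\frac32\Big),\qquad b_{ij}\to b_i\Big(1+\frac{m^2}{M_i^2}\Big),\qquad f_1\to(M_i^2+m^2)\Big(L_i+\frac12\Big),
$$
$$
I\to\frac1{M_i^2},\qquad 4\Big(1-\frac1d\Big)J\to-\frac{b_i}{M_i^2}.
$$

Integrals with only light masses have no hard part.

## Appendix C: General Contributions to the Self-Energies

We use the covariant background expansion [15] in the Landau gauge $D_\mu a^\mu=0$. The convenience of this gauge for $\rho$ is well known [16]. For a constant background $A_\mu\mathcal T$, the terms quadratic in the fluctuations and involving scalars are

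$$
\tfrac12\|D\pi\|^2+\tfrac12V''(\pi,\pi)-\tfrac12A^2\|[\mathcal T_+,\pi]\|^2+2f\sum_iA\!\cdot\!a^i\,{\rm Tr}\big(i\pi[B^i_-,\mathcal T_+]\big). \tag{C1}
$$

The $B^i$ are the generators in Eq. (1), and $D$ acts as $i(\ell+A\tau)$. The third term is the curvature of the coset. The last term arises in two equal halves, one from expanding the Killing vector and one from integrating $a^\mu D_\mu\pi$ by parts. Its overall sign drops out. The ghosts are massless and do not contribute.

### 1. Contribution of a fermion loop

For real chiral couplings $\tau^{L,R}$ in the mass basis, the Dirac trace gives

$$
\Pi^{(1)}=3\sum_{ij}\Big\{\big[(\tau^L_{ij})^2+(\tau^R_{ij})^2\big]f_1-4\tau^L_{ij}\tau^R_{ij}m_im_jB_0\Big\}. \tag{C2}
$$

### 2. Contribution of a scalar loop

We expand $\frac12{\rm Tr}\ln$ of the scalar operator in Eq. (C1) to order $A^2$ and use $\int G_a=\frac2d\int\ell^2G_a^2$. This gives

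$$
\Pi^{(1)}=\sum_{a,b}|\tau_{ab}|^2F_{ab}+\sum_a\|[\mathcal T_+,\pi_a]\|^2M_a^2(L_a+1), \tag{C3}
$$

where the first sum is over ordered pairs.

### 3. Contribution of a gauge boson–scalar loop

Two insertions of the last term of Eq. (C1), with a transverse vector propagator, give

$$
\Pi^{(1)}=-f^2\sum_{i,a}\big|{\rm Tr}\,\pi_a[B^i_-,\mathcal T_+]\big|^2\,b_{ia}. \tag{C4}
$$

Here $i$ runs over vector mass eigenstates.

### 4. Contribution of a gauge boson loop

Let $\tau$ now be the adjoint action of $\mathcal T$. The momentum shift gives $d-1$ copies of the first term of Eq. (C3).

In addition, the polarization in the $(\ell,A)$ plane rotates by an angle $\tau A_\perp/|\ell|$. For that polarization the mass matrix $\mathcal M^2$ changes by $-\frac{A_\perp^2}{2\ell^2}[\tau,[\tau,\mathcal M^2]]$. The two effects sum to

$$
\Pi^{(1)}=\Big(1-\frac1d\Big)\sum_{i,j}\big|[\tau,\mathcal M^2]_{ij}\big|^2\big(I_{ij}+\tfrac12J_{ij}\big). \tag{C5}
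$$

## Appendix D: Self-Energies in the LLH Model

### 1. Fermion contributions

The right-handed singlet $u_3'$ has mass terms $2\lambda_1fn_2\theta$ with $t_3$ and $2\lambda_1fn_1n_2$ with $\tilde t$. The remaining mass term is $\lambda_2f$. At leading order the mixing angles and the top mass are

$$
s_L^2=2x^2\theta^2,\qquad s_R^2=x,\qquad m_t^2=2x(1-x)M_T^2\theta^2 .
$$

A common vector-like charge drops out of Eq. (C2). We may therefore let $Z$ act with charge $-1$ on $t_3$ alone, and let $E$ act with charges $1$ on $t_3$ and $\frac45$ on $u_3'$. The generator $W$ exchanges $t_3$ and $b_3$. The hard parts are

$$
\begin{aligned}
\mathcal D&=12x^3M_T^2\big[x-(1-x)(2L_T+1)\big],& \mathcal K&=6x^2M_T^2(2L_T+1),\\
\mathcal N&=\tfrac65x^2M_T^2\big[(6-8x)L_T+11-16x\big],& \mathcal E&=\tfrac{48}{25}xM_T^2(2L_T+1-x).
\end{aligned}
$$

Equation (5) turns these into $R_T$.

### 2. Scalar contributions

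We insert Tables I–III into Eq. (C3). The contributions to $\mathcal D/M_\Phi^2$ are:

| Origin | Value |
|---|---|
| Heavy–light loops at masses $(M_\Phi,0)$ | $-\frac12+\frac94r^2+\frac54r^4$ |
| Heavy mass shifts in those loops | $r^2q$ |
| Higgs mass in those loops | $-\frac12r^2q(L_\Phi+\frac32)$ |
| Heavy–heavy loops | $\frac13q^2$ |
| Curvature term at mass $M_\Phi$ | $\frac12(7+5r^2)(L_\Phi+1)$ |
| Mass shifts in the curvature term | $2qL_\Phi$ |

For $\Pi_{ZE}$, one factor of $Z$ is replaced by $E$. Each of $\Phi^\pm$, $\Phi^0$ and $\Phi^P$ then has weight $r\theta^2$ in both Table II and Table III. At $\theta=0$ we have $E_-=0$ and $[E_+,\Phi]=0$, so $\mathcal E=0$. Thus

$$
\mathcal D=M_\Phi^2\big[\tfrac12(11+r^4)L_\Phi+\tfrac13(10+13r^2+4r^4)\big],
$$
$$
\mathcal K=3M_\Phi^2\big(L_\Phi+1+\tfrac12r^2\big),\qquad \mathcal N=3rM_\Phi^2\big(L_\Phi+\tfrac32\big).
$$

These give $R_\Phi$.

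### 3. Gauge boson contributions

First take the vector masses at $\theta=0$. By Eq. (C4), a heavy boson with generator $B/f$ contributes

$$
-\Gamma b_i-\Gamma^\Phi(b_{i\Phi}-b_i)-\Gamma^hb_i\,m_h^2/M_i^2 .
$$

A light boson contributes only $-\Gamma^\Phi b_\Phi$. The value of $\mathcal D$ is read from the differences of the $W$ and $Z$ rows of Table IV.

For $\Pi_{ZE}$, $\Gamma$ is replaced by $6\alpha\beta\theta^2$ for $SU(2)$ and by $-2\alpha\beta\theta^2$ for $U(1)$. We find $\mathcal E=0$ and

$$
\mathcal K=-\tfrac32\xi^2M_{W_H}^2b_W-\tfrac52\xi'^2M_{A_H}^2b_A,\qquad \mathcal N=-\tfrac32\xi M_{W_H}^2b_W-\tfrac52\xi'M_{A_H}^2b_A .
$$

This yields $R_W$, $R_A$ and the $b_\Phi$ terms of $R_L$.

At order $\theta^2$, the vector mass matrix affects $\mathcal D$ only through the mixing of $SU(2)$ with $U(1)$ bosons. For generators $(\alpha t^3+\beta j^3)/f$ and $(\alpha'Z+\beta'E)/f$, the mixing entry is $-2\eta\theta^2$, where $\eta=\alpha\alpha'+\beta\beta'$. The inner product of $[t^3_-,\mathcal T_+]$ and $[Z_-,\mathcal T_+]$ is $2\theta^2$ for $W$ and $-2\theta^2$ for $Z$. Equations (C4) and (C5) therefore add

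$$
4\Big(1-\frac1d\Big)\Big[8\eta^2\big(I_{ij}+\tfrac12J_{ij}\big)-16\alpha\alpha'\eta J_{ij}\Big]
$$

to $\mathcal D$. The pair $(W_H,A_H)$ gives $R_{WA}$. The pairs $(W_L,A_H)$ and $(W_H,B_L)$ give the rest of $R_L$.

### 4. The triplet tadpole

The derivative $\partial V^{(1)}/\partial M^2$ is $6M^2(L+1)$ for a Dirac quark, $-\frac12M^2(3L+1)$ for a vector, and $-\frac12M^2(L+1)$ for a real scalar. The $\delta$-dependent parts of the masses at order $\theta^4$ are

$$
M_T^2:\ -xM_T^2(\delta^2+2x\theta^2\delta),\qquad M_{A_H}^2:\ \tfrac52M_{A_H}^2(\xi'^2\delta^2-2\xi'\theta^2\delta),
$$
$$
\sum_aM^2_{W_H^a}:\ \tfrac12M_{W_H}^2\big[(2\xi^2-1)\delta^2-2\xi\theta^2\delta\big].
$$

These give the first three terms of $U$. The $\kappa_4$ shift of the doubly charged mass gives the fourth.

The remaining scalar contribution vanishes, as we now show. Tracing Eq. (A1) gives ${\rm Tr}\,V''={\rm const}-24V/f^2$, which is stationary at the vacuum. It therefore suffices to show that the sum of the light masses squared is stationary.

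By gauge invariance, the Goldstone masses squared sum to $\nabla V\cdot\nabla\ln\Omega$ at first order away from the vacuum. Here $\Omega\propto(\sigma_1+\sigma_2-\sigma_1\sigma_2)\sqrt{N_P}$ is the volume of the gauge orbit, and the metric is $2f^2dn^2$. The $\delta$ derivative of this sum is $\frac r2M_\Phi^2(1+q\theta^2)$.

On $\mathcal H(y)$ with $|y|=1$, Eq. (A1) equals $f^2\sum_j\kappa_j[(2-3\sigma_j)y_j^2+\sigma_jn_j^2]$, with components labelled by block. Its derivatives in the $(w,m)$ basis are

$$
\partial_\delta V''_{mm}=-\tfrac r2(1-5\theta^2)M_\Phi^2,\qquad \partial_\delta V''_{wm}=-\tfrac32\theta M_\Phi^2,\qquad \partial_\delta V''_{ww}=O(\theta^2).
$$

Hence $\partial_\delta m_h^2=-\frac r2M_\Phi^2(1+q\theta^2)$, which cancels the Goldstone term.

### 5. Hypercharge contributions

Three effects change the contact interaction of two Higgs currents. At Euclidean momentum transfer $P$, and with the factor $1/16\pi^2$ omitted, they are:

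- a Higgs hypercharge form factor $1-P^2F'$;
- a factor $1-g'^2P^2\Pi_4$ in the inverse $B_L$ propagator;
- a kinetic mixing $\chi_K$, which shifts the Higgs $X$ charge from $\xi'$ to $\xi'-g'^2\chi_K/2$.

Comparing with $A_H$ exchange in Eq. (3) gives

$$
R_Y=g'^2f^4(-2F'+g'^2\Pi_4)-5g'^2f^2\xi'\chi_K . \tag{D1}
$$

The standard vacuum polarizations of $\Phi$ and $T$ give

$$
\Pi_4=\frac1{10M_\Phi^2}+\frac{16}{45M_T^2},\qquad \chi_K=2\xi'L_\Phi+\tfrac83X_TL_T .
$$

The form factor receives contributions from the heavy–light bubbles of the Higgs self-energy. Attach $B_L$ to a line of mass $m_1$ and hypercharge $Y_1$. Set $\Delta=\omega m_1^2+(1-\omega)m_2^2$ and $\langle\,\cdot\,\rangle=\Gamma(1+\epsilon)\int_0^1d\omega\,\omega\,(\cdot)\,\Delta^{-1-\epsilon}$. Feynman parameters give contributions to $F'/2Y_1$ of

$$
\begin{aligned}
\text{scalar:}\quad&\mu_3^2\Big\langle\frac{(1+\epsilon)\omega^2(1-\omega)}{6\Delta}\Big\rangle=\frac{\mu_3^2}{M_\Phi^4}\Big\{\frac1{36},\,-\frac{6L_\Phi+17}{36}\Big\},\\
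\text{fermion:}\quad&3\lambda_T^2\Big\langle\frac{\omega^2}6\Big[(3-\epsilon)(2-\omega)-\omega+(1+\epsilon)\frac{\omega m_1^2}{\Delta}\Big]\Big\rangle=\frac{3\lambda_T^2}{M_T^2}\Big\{\frac29,\,-\frac{6L_T+5}{18}\Big\},\\
\text{vector:}\quad&g_i^2\Big\langle\frac{\omega^2}6\big[(4-\epsilon)(1-\omega)+1\big]+(1-\omega)(2-\omega)\Big\rangle=-\frac{g_i^2}{M_i^2}\,\frac{6L_i-19}{36}.
\end{aligned}
$$

The braces list attachment to the heavy and to the light line. The (heavy, light) hypercharges are $(1,-\frac12)$, $(\frac23,-\frac16)$ and $(0,\frac12)$. The squared couplings, summed over weak isospin, are

$$
\mu_3^2=\frac{3r^2M_\Phi^4}{2f^2},\qquad \lambda_T^2=\frac{2x^2M_T^2}{f^2},\qquad \frac{g_W^2}{M_{W_H}^2}=\frac{3\xi^2}{4f^2},\qquad \frac{g_A^2}{M_{A_H}^2}=\frac{5\xi'^2}{4f^2}.
$$

One further term comes from the coset connection. Since $\|Y_-\|^2=1-\theta^2/2$, the triplet couples to $B_\mu(1-\theta^2/4)$. The covariant form of this field is $B_\mu-J_\mu/2f^2$, with $J_\mu$ the Higgs hypercharge current. The triplet vacuum polarization then adds $L_\Phi/2f^2$ to $F'$. Equation (D1) now gives the stated $R_Y$.

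### 6. Light-particle contributions

In the limit of Eq. (8), the non-hard parts of Eq. (C2) are

$$
\Pi^{(1)}_{WW}-\Pi^{(1)}_{ZZ}=3m_t^2\big[1+s_L^2(2L_t-1)\big],\quad \Pi^{(1)}_{WW}=3m_t^2(2L_t+1),\quad \Pi^{(1)}_{ZE}=-\tfrac65(1+4x)m_t^2L_t .
$$

The Higgs boson adds $m_h^2/2$ to both $\Pi^{(1)}_{WW}$ and $\Pi^{(1)}_{ZZ}$. Its $hG$ weights are $1-\theta^2+\frac12r^2\theta^2$ for $W$ and $1-\theta^2+2r^2\theta^2$ for $Z$. To the difference $\Pi^{(1)}_{WW}-\Pi^{(1)}_{ZZ}$ it adds

$$
\theta^2m_h^2\Big[-\tfrac34r^2+\tfrac12r^2(L_h+1)+r^2(L_h+1)-\tfrac52\xi'^2b_h\Big].
$$

The four terms come from the $hG$ loop, the $h\Phi$ loop, the tadpole and the $hA_H$ loop. We insert these results into

$$
v^2(1-1/\rho)=\Pi_{WW}-\Pi_{ZZ}+(\xi'\Pi_{ZZ}-\Pi_{ZE})^2/\Pi_{EE}
$$

and eliminate $\theta$ with $v^2=\Pi_{WW}$. This gives Eq. (8) and the $\lambda$ and $y_t^2$ terms of Eq. (7).

For light gauge bosons, each logarithm is the ultraviolet pole of the full integral minus the pole of its hard part. Subsection 3 then contributes

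$$
\tfrac94g^2(r^2-5\xi'^2)+\tfrac34g'^2(r^2-2-3\xi^2)
$$

to $\gamma$. Subsection 5, with Higgs and light-fermion loops included in the vacuum polarizations, contributes

$$
g'^2\Big[-\tfrac16+\tfrac12r^2-\tfrac14\xi^2-\tfrac{25}{12}\xi'^2+\tfrac43x^2-\tfrac{10}3\xi'\sum_\psi Y_\psi X_\psi\Big].
$$

The sum completes Eq. (7).
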